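\documentclass[12pt,headings=big]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theomain}{Theorem}
\renewcommand{\thetheomain}{\Alph{theomain}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{hypo}[prop]{Standing assumption}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\fX}{\mathscr{X}}
\newcommand{\opL}{\mathrm{L}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{Effective limit theorems for Markov chains by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kloeckner obtained two concentration inequalities and a Berry-Esseen bound, with explicit constants and from any initial law, for Markov chains that contract a Banach algebra of functions. His proof rests on a quantitative perturbation theory for eigenvalues. We prove all three results by one elementary induction, which uses the triangle inequality and the exponential series and involves no spectral theory. The hypotheses are unchanged, the constants are smaller, and no lower bound on the sample size is needed.
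\end{abstract}

\section{Introduction}

\paragraph{General framework}
Consider a Markov chain $(X_k)_{k\ge0}$ with stationary measure $\mu_0$, and a bounded real observable $\varphi$. We want explicit bounds, at a given time $n$, on the fluctuations of
\[\hat\mu_n(\varphi)=\frac1n\sum_{k=1}^n\varphi(X_k)\]
around $\mu_0(\varphi)$. The chain is only assumed to contract some space of regular functions, such as Lipschitz functions or functions of bounded variation. It need not be reversible, and the law of $X_k$ may remain singular with respect to $\mu_0$ for all $k$.

\paragraph{Previous works (1): the spectral method}
The results reproved here are the three main theorems of Kloeckner \cite{Klo}. He follows Nagaev \cite{Nag} in reading the Laplace transform of $\hat\mu_n(\varphi)$ off the leading eigenvalue of a weighted operator. This requires constructing the eigenvalue, expanding it to second order, bounding the variation of the spectral projections, and showing that the gap persists. Explicit versions of these steps are the subject of a separate article \cite{KloP}. Earlier, Dubois \cite{Dub} had proved an explicit Berry-Esseen bound for expanding interval maps, replacing perturbation theory by the contraction of Rugh's complex cones \cite{Rug}.

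\paragraph{Previous works (2): direct arguments}
Several elementary routes to concentration are known. Glynn and Ormoneit \cite{GO} treat uniformly ergodic chains through the Poisson equation and a martingale, which gives an exponent quadratic in the gap. Rio's Hoeffding inequality for dependent sequences \cite[Chapter 2]{Rio} gives an exponent linear in the gap, of the same order as in Theorem \ref{theo:A} below. In the $L^2$ setting, Healy \cite{Hea} iterates the weighted operator of an expander walk while tracking the components parallel and orthogonal to the constants; Huang and Li \cite{HL} bound the ratio of two successive Laplace transforms; and Kachaiev \cite{Kac} gives a short proof of the sharp Hoeffding inequality. These are upper bounds on tails, which neither identify the asymptotic variance nor give normal approximation. The $L^2$ results also need an initial law with a density.

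\paragraph{Contributions of this work}
We use three ideas from these works: Healy's splitting, the comparison of successive Laplace transforms, and the series that solves the Poisson equation. The point is that they combine into one induction hypothesis, which holds for complex weights and is precise enough to yield all three theorems of \cite{Klo}.

Let $\delta$ be the gap. We write the $k$-th iterate of the operator with weight $e^{z(\varphi-\mu_0(\varphi))}$, applied to $\one$, as a scalar times $\one+w_k$ with $w_k$ centered. To first order in $z$, the function $w_k$ is an explicit partial sum of the Poisson series. At each step the error in this approximation is multiplied by $1-\delta$ and increased by $O(\abs z^2/\delta)$, so it stays $O(\abs z^2/\delta^2)$. This determines the ratio of successive scalars up to $O(\abs z^3/\delta^2)$, which is all that is needed. The resemblance with the invariant cones of \cite{Rug,Dub} stops at the use of an invariant set: no projective metric is introduced, and $w_k$ is never shown to converge. Apart from elementary probability, the only result we quote is Esseen's smoothing inequality.

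\paragraph{Structure of the article}
Section \ref{sec:results} states the theorems and Section \ref{sec:example} gives an example. Section \ref{sec:operator} sets up notation for the induction, which is carried out in Section \ref{sec:main}. Concentration and normal approximation are deduced in Sections \ref{sec:conc} and \ref{sec:BE}.

\section{Assumptions and main results}\label{sec:results}

Let $(m_x)_{x\in\Omega}$ be a transition kernel on a Polish space $\Omega$, with a stationary probability measure $\mu_0$ and averaging operator $\opL f(x)=\int f\dd m_x$. The chain $(X_k)_{k\ge 0}$ follows this kernel, and $X_0$ has an arbitrary law $\mu$.

\subsection{Assumptions}

\begin{hypo}\label{hypo}
We are given a Banach space $\fX$ of bounded Borel functions on $\Omega$, containing the constant function $\one$, and a number $\delta\in(0,1]$, such that:
\begin{enumerate}
\item $\norm{\one}=1$, $\norm f_\infty\le\norm f$, and $fg\in\fX$ with $\norm{fg}\le\norm f\norm g$, for all $f,g\in\fX$;
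\item $\opL$ maps $\fX$ to itself, and $\norm{\opL f}\le(1-\delta)\norm f$ whenever $\mu_0(f)=0$.
\end{enumerate}
\end{hypo}

These are the assumptions of \cite{Klo}, where the gap is written $\delta_0$ and the contracted hyperplane $\ker\mu_0$ is written $G_0$. The further condition $\norm\opL=1$ imposed there will not be used.

\begin{rema}
If $\fX$ is a real space, we work in $\fX+i\fX$ with the norm $\sup_{\vartheta\in\mathbb R}\norm{\operatorname{Re}(e^{i\vartheta}f)}$. It extends the given norm, dominates the uniform norm, and inherits the contraction property. It also satisfies $\norm{fg}\le\norm f\norm g$ when $g$ is real, and these are the only products we shall estimate.
\end{rema}

Throughout, $\varphi\in\fX$ is real and nonzero. We set $\psi=\varphi-\mu_0(\varphi)$ and
\[\sigma^2=\sigma^2(\varphi)=\mu_0(\psi^2)+2\sum_{j\ge1}\mu_0(\psi\,\opL^j\psi),
\qquad C=\frac8{\delta^2}+\frac4\delta .\]

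\subsection{Concentration inequalities}

\begin{theomain}\label{theo:A}
Let $n\ge1$, $a>0$ and $x=a/\norm\varphi$. Then
\[\pr_\mu\big[\abs{\hat\mu_n(\varphi)-\mu_0(\varphi)}\ge a\big]\le
\begin{cases}
2.42\exp\big(-n\delta x^2/8\big)&\text{if }x\le1/4,\\[1ex]
2.42\exp\big(-n\frac{\delta}{16}(x-\frac18)\big)&\text{otherwise.}
\end{cases}\]
In particular, this probability is at most
\begin{equation}\label{eq:Klo}
\begin{cases}
2.488\exp\Big(-n\dfrac{\delta x^2}{13.44\,\delta+8.324}\Big)&\text{if }x\le\delta/3,\\[2ex]
2.624\exp\Big(-n\dfrac{0.98\,\delta^2}{12+13\delta}(x-0.254\,\delta)\Big)&\text{otherwise.}
\end{cases}
\end{equation}
\end{theomain}

The bound \eqref{eq:Klo} is the first theorem of \cite{Klo}, where $n$ is required to exceed a threshold of order $1/\delta$. When the variance is known, the leading term of the exponent can be made the one predicted by the Central Limit Theorem.

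\begin{theomain}\label{theo:B}
Let $n\ge1$, $U\ge\sigma^2$ and $0<a\le\delta U/(16\norm\varphi)$. Then
\[\pr_\mu\big[\abs{\hat\mu_n(\varphi)-\mu_0(\varphi)}\ge a\big]\le
2.42\exp\Big(-n\Big(\frac{a^2}{2U}-C\,\frac{\norm\varphi^3a^3}{U^3}\Big)\Big).\]
\end{theomain}

The second theorem of \cite{Klo} has $2.637$ in place of $2.42$ and $10(1+\delta^{-1})^2\ge C$ in place of $C$. Its range for $a$ has $\log(1+\delta^2/(12+13\delta))\le\delta/25$ in place of $\delta/16$. It therefore follows from Theorem \ref{theo:B}. The best choice of $U$ given there comes from the fact that $U\mapsto a^2/(2U)-Da^3/U^3$ increases up to $U=\sqrt{6Da}$ and decreases afterwards, for any $D>0$.

\subsection{A Berry-Esseen bound}

\begin{theomain}\label{theo:C}
Suppose $\sigma^2>0$, and put $\tilde\varphi=\psi/\sigma$ and $N=\norm{\tilde\varphi}$. Let $F_n$ be the distribution function of $n^{-1/2}\sum_{k=1}^n\tilde\varphi(X_k)$ and $G$ the standard normal one. For every $n\ge1$,
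\[\norm{F_n-G}_\infty\le\frac{(120\,\delta^{-2}+60\,\delta^{-1})N^3+5\,\delta^{-1}N}{\sqrt n}.\]
\end{theomain}

The numerator is smaller than $(148+285\,\delta^{-1}+123\,\delta^{-2})\max\{N,N^3\}$, which is the one in the third theorem of \cite{Klo}.

\section{Example}\label{sec:example}

The examples of \cite{Klo} (Doeblin chains, the hypercube, Bernoulli convolutions), and its application to dynamical systems by time reversal, carry over unchanged. We add one that shows the dependence on $\delta$.

Take $\Omega=\{-1,1\}$ with the uniform norm, $\varphi(x)=x$, and the chain that changes sign with probability $\delta/2$. Then $\opL\varphi=(1-\delta)\varphi$, so $\sigma^2=(2-\delta)/\delta$ and $\delta/2\le N^2\le\delta$. The rate $\delta a^2/8$ of Theorem \ref{theo:A} is about half the Gaussian rate $a^2/(2\sigma^2)$ when $\delta$ is small. Theorem \ref{theo:C} gives $\norm{F_n-G}_\infty\le185/\sqrt{n\delta}$, whereas the bound of \cite{Klo} has order $1/\sqrt{n\delta^3}$.

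\section{Connection with weighted operators}\label{sec:operator}

Put $S_n=\sum_{k=1}^n\psi(X_k)$ and, for $z\in\mathbb C$, define $\opL_zf=\opL(e^{z\psi}f)$. By the Markov property,
\begin{equation}\label{eq:mgf}
\esp_\mu\big[e^{zS_n}\big]=\mu(\opL_z^n\one).
\end{equation}
The operator $\opL$ preserves $\ker\mu_0$, so $\norm{\opL^j\psi}\le(1-\delta)^j\norm\psi$. Summing the geometric series gives
\begin{equation}\label{eq:var}
\sigma^2\le\mu_0(\abs\psi)\,\norm\psi\,\Big(\frac2\delta-1\Big).
\end{equation}

\emph{For the rest of this section we normalize $\norm\varphi=1$.} With $m=\abs{\mu_0(\varphi)}\le 1$, we have $\norm\psi\le1+m$, and the Cauchy-Schwarz inequality gives $\mu_0(\abs\psi)\le\sqrt{1-m^2}$. Since $m\sqrt{1-m^2}\le\frac12$, it follows that for all $f\in\fX$
\begin{equation}\label{eq:psi}
\norm{\psi f}\le2\norm f,\qquad\abs{\mu_0(\psi f)}\le\norm f,\qquad
\sigma^2\le\frac32\Big(\frac2\delta-1\Big).
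\end{equation}
We shall use the partial sums
\[u_k=\sum_{j=1}^k\opL^j\psi,\qquad v_k=\frac\psi2+u_k\qquad(k\ge0).\]
They lie in $\ker\mu_0$, and satisfy $u_0=0$ and $u_{k+1}=\opL(\psi+u_k)$. From $\norm{\opL^j\psi}\le2(1-\delta)^j$ we get
\begin{equation}\label{eq:uv}
\norm{u_k}\le\frac2\delta,\qquad\norm{v_k}\le\frac2\delta-1,\qquad
\sum_{k\ge0}\Big\lvert\mu_0(\psi v_k)-\frac{\sigma^2}2\Big\rvert
\le\sum_{k\ge0}\sum_{j>k}\norm{\opL^j\psi}\le\frac2{\delta^2}.
\end{equation}

\section{Main estimates}\label{sec:main}

The three theorems are consequences of the following expansion.

\begin{prop}\label{prop:main}
For all $n\ge1$ and all $z\in\mathbb C$ with $\abs z\norm\varphi\le\delta/16$,
\[\esp_\mu\big[e^{zS_n}\big]=\exp\Big(\frac{n\sigma^2z^2}2+\theta\Big)
\quad\text{where}\quad
\abs\theta\le\frac3\delta\abs z\norm\varphi+Cn\abs z^3\norm\varphi^3.\]
\end{prop}

By homogeneity we may assume $\norm\varphi=1$. Fix $z$ and write $\abs z=\delta s$, so that $s\le1/16$. Say that $w\in\fX$ is \emph{$k$-admissible} if
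\[\mu_0(w)=0\qquad\text{and}\qquad\norm{w-zu_k}\le8s^2.\]
By \eqref{eq:uv}, such a function satisfies
\begin{equation}\label{eq:w}
\norm w\le2s+8s^2\le\tfrac52s\le\tfrac5{32}.
\end{equation}

\begin{lemm}\label{lemm:step}
If $w$ is $k$-admissible, then $\opL_z(\one+w)=(1+\rho)(\one+w')$, where $w'$ is $(k+1)$-admissible and $\rho\in\mathbb C$ satisfies
\[\abs\rho\le\tfrac52\delta s^2,\qquad
\abs{\rho-z^2\mu_0(\psi v_k)}\le(8+\tfrac72\delta)\,\delta s^3.\]
\end{lemm}

\begin{proof}
Expanding the exponential gives $e^{z\psi}(\one+w)=\one+w+z\psi+\psi H$, where
\[H=z^2v_k+z(w-zu_k)+\frac{z^2}2\psi w+\sum_{j\ge3}\frac{z^j\psi^{j-1}}{j!}(\one+w).\]
By admissibility, \eqref{eq:psi} and \eqref{eq:w}, the last three terms have norms at most $8\delta s^3$, $\frac52\delta^2s^3$ and $\frac23\abs z^3e^{1/8}\cdot\frac{37}{32}\le\delta^2s^3$. Using \eqref{eq:uv} and $s\le1/16$, we deduce
\begin{equation}\label{eq:H}
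\norm{H-z^2v_k}\le(8+\tfrac72\delta)\,\delta s^3,\qquad
\norm H\le\big(2-\delta+\tfrac12+\tfrac7{32}\delta\big)\delta s^2\le\tfrac52\delta s^2.
\end{equation}
Let $\rho=\mu_0(\psi H)$. The two bounds on $\rho$ follow from \eqref{eq:psi} and \eqref{eq:H}. In particular $1+\rho\ne0$, and the required factorization holds with
\[w'=\frac{\opL(w+z\psi+\psi H-\rho)}{1+\rho}\in\ker\mu_0.\]
Since $u_{k+1}=\opL(\psi+u_k)$,
\[(1+\rho)(w'-zu_{k+1})=\opL(w-zu_k)+\opL(\psi H-\rho)-\rho zu_{k+1}.\]
Both $w-zu_k$ and $\psi H-\rho$ are centered, so $\opL$ contracts them. Moreover $\abs\rho\le\norm H$ and $\norm{\psi H-\rho}\le3\norm H$. Hence
\[\abs{1+\rho}\,\norm{w'-zu_{k+1}}\le8(1-\delta)s^2+(3+2s)\norm H.\]
Now $(3+2s+8s^2)\norm H\le\frac{16}5\cdot\frac52\delta s^2=8\delta s^2$, so the right-hand side is at most $8s^2(1-\norm H)\le8s^2\abs{1+\rho}$. Thus $w'$ is $(k+1)$-admissible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
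The function $w_0=0$ is $0$-admissible. Applying the lemma $n$ times gives numbers $\rho_0,\dots,\rho_{n-1}$ and an $n$-admissible function $w_n$ such that, by \eqref{eq:mgf},
\[\esp_\mu\big[e^{zS_n}\big]=\big(1+\mu(w_n)\big)\prod_{k=0}^{n-1}(1+\rho_k).\]
We take the principal logarithm of each factor, and use $\abs{\log(1+y)-y}\le\frac23\abs y^2$ for $\abs y\le\frac14$. By \eqref{eq:w}, $\abs{\log(1+\mu(w_n))}\le2.8\,s$. Since $\frac23\abs{\rho_k}^2\le\frac12\delta^2s^3$, the lemma gives
\[\abs{\log(1+\rho_k)-z^2\mu_0(\psi v_k)}\le(8+4\delta)\,\delta s^3=C\abs z^3.\]
Finally, by \eqref{eq:uv}, replacing every $\mu_0(\psi v_k)$ by $\sigma^2/2$ changes the sum over $k$ by at most $2s^2\le s/8$. Altogether $\abs\theta\le3s+Cn\abs z^3$.
\end{proof}

\section{Concentration inequalities}\label{sec:conc}

Both statements are homogeneous, so we assume $\norm\varphi=1$, and then $x=a$. Let $0\le t\le\delta/16$. Markov's inequality and Proposition \ref{prop:main} at $z=\pm t$ give, since $2e^{3/16}<2.42$,
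\begin{equation}\label{eq:Chernoff}
\pr_\mu\big[\abs{S_n}\ge na\big]\le2.42\exp\Big(-n\Big(ta-\frac{\sigma^2t^2}2-Ct^3\Big)\Big).
\end{equation}

\subsection{Gaussian and exponential regimes}

By \eqref{eq:psi},
\[\frac{\sigma^2}2+Ct\le\Big(\frac3{2\delta}-\frac34\Big)+\Big(\frac1{2\delta}+\frac14\Big)\le\frac2\delta,\]
so the probability in \eqref{eq:Chernoff} is at most $2.42\exp(-nt(a-2t/\delta))$. The best choice is $t=\delta\min\{a/4,1/16\}$, and it gives the first bound of Theorem \ref{theo:A}.

Two other choices give \eqref{eq:Klo}. If $a\le\delta/3$, take $t=\delta a/(6.72\,\delta+4.162)$; then $t\le\delta/32$ and $2t/\delta\le a/2$. Otherwise take $t=0.98\,\delta^2/(12+13\delta)$; then $t\le\delta/25$ and $2t/\delta\le\delta/6<0.254\,\delta$. \qed

\subsection{Second-order concentration}

Under the hypotheses of Theorem \ref{theo:B}, the value $t=a/U$ is at most $\delta/16$. Inserting it in \eqref{eq:Chernoff} and using $\sigma^2\le U$ proves that theorem. \qed

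\section{Berry-Esseen bounds}\label{sec:BE}

We use Esseen's smoothing inequality in the following form.\footnote{The version in \cite[Section XVI.3]{Fel} is stated for centered laws. It implies this one: mix $F$ with an atom of mass $\varepsilon$ placed so as to cancel the mean. This changes both sides by $O(\varepsilon\log(1/\varepsilon))$, and one lets $\varepsilon\to0$.}

\begin{prop}[{\cite[Section 7.4]{Chu}}]\label{prop:Esseen}
Let $F$ and $\phi$ be the distribution function and the characteristic function of a bounded real random variable. For every $T>0$,
\[\norm{F-G}_\infty\le\frac2\pi\int_0^T\frac{\abs{\phi(t)-e^{-t^2/2}}}t\dd t+\frac{24}{\pi\sqrt{2\pi}\,T}.\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:C}]
The observable $\tilde\varphi$ is centered and $\sigma^2(\tilde\varphi)=1$, so \eqref{eq:var} gives $N^2\ge\delta/2$. Set $T=\sqrt n/(4CN^3)$. For $0\le t\le T$, the number $z=it/\sqrt n$ satisfies
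\[\abs zN\le\frac1{4CN^2}\le\frac\delta{16}.\]
By Proposition \ref{prop:main} applied to $\tilde\varphi$, the characteristic function of $F_n$ is therefore $\phi_n(t)=e^{-t^2/2+\theta}$, with
\[\abs\theta\le\frac{3\delta^{-1}Nt+CN^3t^3}{\sqrt n}\le\frac3{16}+\frac{t^2}4.\]
The inequality $\abs{e^\theta-1}\le\abs\theta e^{\abs\theta}$ then yields
\[\frac{\abs{\phi_n(t)-e^{-t^2/2}}}t\le\frac{e^{3/16}}{\sqrt n}\big(3\delta^{-1}N+CN^3t^2\big)e^{-t^2/4}.\]
The integrals of $e^{-t^2/4}$ and $t^2e^{-t^2/4}$ over $(0,\infty)$ are $\sqrt\pi$ and $2\sqrt\pi$. Proposition \ref{prop:Esseen} thus gives
\[\sqrt n\,\norm{F_n-G}_\infty\le\frac{2e^{3/16}}{\sqrt\pi}\big(3\delta^{-1}N+2CN^3\big)+\frac{96}{\pi\sqrt{2\pi}}\,CN^3.\]
The two numerical factors are below $1.37$ and $12.2$, so the right-hand side is at most $15\,CN^3+5\,\delta^{-1}N$, as claimed.
\end{proof}

\end{document}
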